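\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cc}{\mathcal{C}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Unstable disks in fat invariant sets]
{A short proof that there are no fat\\ partially hyperbolic horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Alves and Pinheiro: a
compact invariant set of a $C^{1+\alpha}$ diffeomorphism, with a
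dominated splitting and non-uniform expansion on a subset of positive
volume, contains an unstable disk. The disk is found by comparing two
series. No covering lemma and no curvature estimate is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $f\colon M\to M$ is a $C^{1+\alpha}$ diffeomorphism of a
Riemannian manifold, with $0<\alpha\le1$. We write $\leb$ for the
volume on $M$ and $\leb_\gamma$ for the volume induced on a
submanifold~$\gamma$.

Consider a compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$. A
continuous $Df$-invariant decomposition $T_\Lambda M=E^{cs}\oplus
E^{cu}$ is a \emph{dominated splitting} if, for some $0<\lambda<1$,
\[
\|Df\mid E^{cs}_x\|\cdot\|Df^{-1}\mid E^{cu}_{f(x)}\|\le\lambda
\quad\text{for all }x\in\Lambda .
\]
\emph{Non-uniform expansion} at a point $x\in\Lambda$ is the condition
\begin{equation}\label{NUE}\tag{NUE}
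\liminf_{n\to\infty}\frac1n\sum_{j=1}^n
\log\|Df^{-1}\mid E^{cu}_{f^j(x)}\|<0 .
\end{equation}
By a \emph{local unstable disk} we mean a $C^1$ embedded disk $\gamma$
such that $T_x\gamma=E^{cu}_x$ for $x\in\gamma\cap\Lambda$, and any two
points of $\gamma$ approach each other exponentially fast under
backward iteration. \emph{Local stable disks} are defined likewise,
with $E^{cs}$ and forward iteration.

Bowen constructed a $C^1$ horseshoe of positive volume \cite{B2}, and
showed that this cannot happen for $C^2$ diffeomorphisms
\cite[Theorem~4.11]{B1}. Alves and Pinheiro went beyond uniform
hyperbolicity with the two results below \cite[Theorems A and C]{AP1},
for which we give a new proof.

\begin{maintheorem}\label{t.A}
Suppose that $\Lambda$ has a dominated splitting and that \eqref{NUE}
holds on a subset of $\Lambda$ with positive $\leb$ measure. Then there
is a local unstable disk contained in $\Lambda$.
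\end{maintheorem}

\begin{maintheorem}\label{t.B}
Suppose that $\Lambda$ has a dominated splitting and that, for some
local unstable disk $\gamma$, \eqref{NUE} holds on a subset of
$\gamma\cap\Lambda$ with positive $\leb_\gamma$ measure. Then there is
a local unstable disk contained in $\Lambda$.
\end{maintheorem}

Condition \eqref{NUE} is automatic when $E^{cu}$ is uniformly
expanding. Applying the theorems to $f$ and to $f^{-1}$ therefore gives
the next statement, which rules out partially hyperbolic horseshoes of
positive volume.

\begin{maincorollary}
Suppose that $\Lambda$ has a dominated splitting.
\begin{enumerate}
\item Let $\|Df^{-1}\mid E^{cu}_{f(x)}\|\le\lambda$ for all
$x\in\Lambda$. If $\leb(\Lambda)>0$, or if
$\leb_\gamma(\gamma\cap\Lambda)>0$ for a local unstable disk $\gamma$,
then some local unstable disk lies in $\Lambda$.
\item Let $f(\Lambda)=\Lambda$ and $\|Df\mid E^{cs}_x\|\le\lambda$ for
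all $x\in\Lambda$. Then the same holds with stable disks in place of
unstable ones.
\end{enumerate}
\end{maincorollary}

The proof in \cite{AP1} obtains bounded distortion from the H\"older
estimates of \cite[Section~2]{ABV} for the tangent bundles of iterated
disks. It gets hyperbolic times from Pliss' lemma \cite{Pl}, runs a
Vitali-type selection among pre-balls of different generations to find
disks almost filled by $\Lambda$, and identifies their limit by Pesin's
unstable manifold theorem. The same scheme is used in \cite{AP2}, where
the splitting need only be invariant and dominated over
$\bigcap_nf^n(\Lambda)$, and in \cite{AAPP}; we keep the setting of
\cite{AP1}. When one bundle is uniformly hyperbolic there is another
route, due to Xia \cite{X} and Zhang \cite{Z}, through dynamical
density bases and the absolute continuity of invariant laminations.

The present proof uses none of these tools. It rests on two
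observations.

The first is that tangent vectors should be measured after projecting
them to $E^{cu}$, along $E^{cs}$, at the points of a reference orbit.
These projections commute with $Df$, so the slope of a vector drops out
of the estimates. A single matrix identity then gives both backward
contraction and bounded distortion, on any $C^1$ disk tangent to a cone
field of any width (Lemma~\ref{l.product}).

The second is that one should integrate the \emph{distance} to
$\Lambda$ instead of estimating the density of $\Lambda$. An orbit that
starts in a pre-disk of time $n$ is, at each time $j\le n$,
exponentially close to $\Lambda$ in terms of $n-j$. Its distances to
$\Lambda$ thus have bounded sum, however the pre-disks of different
times overlap. On the other hand, the total measure of the pre-disks is
infinite, by the Borel--Cantelli lemma. So on the images of some
pre-disks the mean distance to $\Lambda$ is arbitrarily small
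(Lemma~\ref{l.series} and Corollary~\ref{c.mean}).

Several ingredients are borrowed. Hyperbolic times come from
\cite{A,ABV}, and Lemma~\ref{l.times} is the easy, qualitative part of
Pliss' argument. Comparing a derivative with the one along a reference
orbit is customary in Pesin theory. Preimages of a fixed reference
domain at hyperbolic times, together with the Borel--Cantelli lemma,
serve in \cite{ADL,ADLP} to build inducing schemes. Counting the volume
that moves away from an invariant set is an idea of Bowen and Ruelle
\cite{B1,BR}. Finally, the unstable disk is obtained as a limit of
iterated disks, as in~\cite{AP1}.

Both theorems follow from Theorem~\ref{t.main}, stated at the start of
Section~\ref{s.disk}.

\section{Control of the projected derivative}

From now on $\Lambda$ has a dominated splitting, and $d=\dim E^{cu}$.
Extend the splitting continuously, without asking for invariance, to a
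neighborhood of~$\Lambda$. For $y$ in that neighborhood and $a>0$, let
\[
\cc_a(y)=\{v^{cs}+v^{cu}\in E^{cs}_y\oplus E^{cu}_y:\
\|v^{cs}\|\le a\|v^{cu}\|\}.
\]
Domination gives
\begin{equation}\label{e.cone}
Df(x)\,\cc_a(x)\subset\cc_{\lambda a}(f(x))
\quad\text{for all $x\in\Lambda$ and $a>0$.}
\end{equation}
For $x\in\Lambda$, let $P_x\colon T_xM\to E^{cu}_x$ be the projection
along $E^{cs}_x$, and set
\[
A_x=Df\mid E^{cu}_x,\qquad \pi_x=P_x\circ\exp_x^{-1}.
\]
Thus $\pi_x$ is a smooth map from a ball of uniform radius around $x$
to $E^{cu}_x$, and $D\pi_x(x)=P_x$. The number $\delta$ below is always
taken so small that, for every $x\in\Lambda$, the closed $2\delta$-ball
around $x$ is compact and lies in the domains of $\pi_x$ and
$\pi_{f(x)}\circ f$.

\begin{lemma}\label{l.step}
Given $a>0$, there are $K,L\ge1$ such that the following holds for all
small $\delta>0$. If $x\in\Lambda$, $\dist(x,y)\le2\delta$ and
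$v\in\cc_a(y)$, then
\begin{enumerate}
\item $Df(y)v\in\cc_a(f(y))$;
\item $K^{-1}\|v\|\le\|D\pi_x(y)v\|\le K\|v\|$;
\item $\|A_x^{-1}D(\pi_{f(x)}\circ f)(y)v-D\pi_x(y)v\|
\le L\dist(x,y)^\alpha\,\|D\pi_x(y)v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=x$ we have \eqref{e.cone} and
$(1+a)^{-1}\|v\|\le\|P_xv\|\le\|P_x\|\,\|v\|$. Items (1) and (2) follow
by continuity and compactness.

Consider $G_x=A_x^{-1}\circ\pi_{f(x)}\circ f-\pi_x$. Invariance of the
splitting gives $P_{f(x)}Df(x)=A_xP_x$, that is, $DG_x(x)=0$. Now $f$
is $C^{1+\alpha}$, the exponential map is smooth, and the linear maps
$P_x$ and $A_x^{-1}$ are uniformly bounded. So in the chart
$\exp_x^{-1}$ the derivative of $G_x$ is $\alpha$-H\"older, with a
constant independent of $x$. Hence
$\|DG_x(y)v\|\le L_0\dist(x,y)^\alpha\|v\|$ for a uniform $L_0\ge1$,
and (3) follows from (2) with $L=KL_0$.
\end{proof}

\section{Hyperbolic times and pre-disks}\label{s.times}

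Fix $0<\sigma<1$. For points of $M$ we abbreviate $x_j=f^j(x)$ and
$y_j=f^j(y)$.

\begin{definition}
An integer $n\ge1$ is a \emph{hyperbolic time} for $x\in\Lambda$ if
\[
\prod_{i=j}^{n-1}\|A_{x_i}^{-1}\|\le\sigma^{2(n-j)}
\quad\text{for all }0\le j<n.
\]
\end{definition}

\begin{lemma}\label{l.times}
If the lower limit in \eqref{NUE} is less than $2\log\sigma$, then $x$
has infinitely many hyperbolic times.
\end{lemma}

\begin{proof}
The sums $S_n=\sum_{i=0}^{n-1}\log(\sigma^{-2}\|A_{x_i}^{-1}\|)$ are
unbounded below. So infinitely many $n$ satisfy $S_n\le S_j$ for all
$0\le j<n$, and these are hyperbolic times.
\end{proof}

Fix also $a>0$ and a compact $C^1$ disk $\Delta$ of dimension $d$ with
$T_y\Delta\subset\cc_a(y)$ for all $y\in\Delta$. Take $K$, $L$ and
$\delta$ as in Lemma~\ref{l.step}, with $L\delta^\alpha\le1-\sigma$.
For $x\in\Delta\cap\Lambda$, define an open subset of $\Delta$ by
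\[
W_n(x)=\{y\in\Delta:\ \dist(x_j,y_j)<\delta\sigma^{n-j}
\text{ for all }0\le j\le n\}.
\]

\begin{lemma}\label{l.product}
There is $C_1>1$ such that, whenever $n$ is a hyperbolic time for
$x\in\Delta\cap\Lambda$ and $y,z\in W_n(x)$,
\begin{enumerate}
\item for all $v\in T_y\Delta$ and $0\le j\le n$,
\[
Df^j(y)v\in\cc_a(y_j)\quad\text{and}\quad
\|Df^j(y)v\|\le K^2\sigma^{n-j}\|Df^n(y)v\|;
\]
\item $|\det Df^n\mid T_y\Delta|\le C_1\,|\det Df^n\mid T_z\Delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.step}(1), the iterates of $T_y\Delta$ stay in the cones
up to time~$n$. By Lemma~\ref{l.step}(2), the maps
\[
\Phi_j=D\pi_{x_j}(y_j)\,Df^j(y)\colon T_y\Delta\to E^{cu}_{x_j},
\qquad 0\le j\le n,
\]
are isomorphisms. Lemma~\ref{l.step}(3) then says that, for $0\le j<n$,
\begin{equation}\label{e.product}
\Phi_{j+1}=A_{x_j}(I+R_j)\,\Phi_j,\quad\text{with}\quad
\|R_j\|\le L\dist(x_j,y_j)^\alpha\le(1-\sigma)\sigma^{\alpha(n-j)}.
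\end{equation}

Take norms in \eqref{e.product}. Since
$\|(I+R_j)^{-1}\|\le\sigma^{-1}$ and $n$ is a hyperbolic time,
\[
\|\Phi_jv\|\le\|\Phi_nv\|\prod_{i=j}^{n-1}\sigma^{-1}\|A_{x_i}^{-1}\|
\le\sigma^{n-j}\|\Phi_nv\|.
\]
Together with Lemma~\ref{l.step}(2), this gives (1).

Now take determinants in \eqref{e.product}. With
$c=\prod_{k\ge1}(1-\sigma^{\alpha k})>0$, the product
$\prod_{j<n}|\det(I+R_j)|$ lies in $[c^d,c^{-d}]$. By
Lemma~\ref{l.step}(2), both $|\det\Phi_0|$ and
$|\det\Phi_n|/|\det Df^n\mid T_y\Delta|$ lie in $[K^{-d},K^d]$.
Therefore
\[
\Big(\frac{c}{K^2}\Big)^d\le
\frac{|\det Df^n\mid T_y\Delta|}{\prod_{j<n}|\det A_{x_j}|}
\le\Big(\frac{K^2}{c}\Big)^d .
\]
The denominator does not depend on $y$, so (2) holds with
$C_1=(K^2/c)^{2d}$.
\end{proof}

We next parametrize pieces of $f^n(\Delta)$ over a fixed ball. Put
$r=\delta/(4K^3)$. For $p\in\Lambda$, let $B_p$ be the open ball of
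radius $r$ around the origin of $E^{cu}_p$, and let
\[
N_p=\{z\in M:\ \dist(z,p)<\delta,\ \pi_p(z)\in B_p\},
\]
an open neighborhood of $p$.

\begin{lemma}\label{l.branch}
Let $n$ be a hyperbolic time for $x\in\Delta\cap\Lambda$, with $x_n\in
N_p$ and $\delta\sigma^n<\dist(x,\partial\Delta)$. Then there is a $C^1$
diffeomorphism $h$ from $B_p$ onto an open neighborhood of $x$ in
$W_n(x)$ such that $\pi_p\circ f^n\circ h=\id$. Moreover:
\begin{enumerate}
\item $\|D(f^j\circ h)\|\le K^3\sigma^{n-j}$ for $0\le j\le n$;
\item $\sup|\det Dh|\le C_2\inf|\det Dh|$, where $C_2=K^{2d}C_1$;
\item two such maps, for the same $n$ and $p$ but possibly different
points $x$, either coincide or have disjoint images.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W_n(x)$ misses $\partial\Delta$, and its $n$th iterate lies
within $2\delta$ of $p$. Let $F=\pi_p\circ f^n\colon W_n(x)\to
E^{cu}_p$. Lemmas \ref{l.product}(1) and \ref{l.step}(2) give
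\begin{equation}\label{e.F}
\|Df^j(y)v\|\le K^3\sigma^{n-j}\|DF(y)v\|
\end{equation}
for $y\in W_n(x)$, $v\in T_y\Delta$ and $0\le j\le n$. The case $j=0$
shows that $F$ is a local diffeomorphism.

We invert $F$ by the classical lifting of segments. Given $u\in B_p$,
lift the segment from $F(x)\in B_p$ to $u$, starting at $x$. By
\eqref{e.F}, as far as the lift is defined, its $j$th iterate has length
at most $2rK^3\sigma^{n-j}=\frac12\delta\sigma^{n-j}$. So the lift stays
in the compact subset
\[
\{y\in\Delta:\ \dist(x_j,y_j)\le\tfrac12\delta\sigma^{n-j}
\text{ for all }0\le j\le n\}
\]
of $W_n(x)$, and hence extends over the whole segment. Let $h(u)$ be its
endpoint. Then $h(F(x))=x$ and $F\circ h=\id$. Covering the lift by
finitely many open sets on which $F$ is invertible, we see that $h$
agrees near $u$ with a local inverse of $F$. Thus $h$ is a $C^1$
diffeomorphism onto an open set.

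Item (1) is \eqref{e.F}, and (2) follows from Lemmas \ref{l.product}(2)
and \ref{l.step}(2). For (3), suppose that $h(u)=h'(u')$. Applying
$\pi_p\circ f^n$ gives $u=u'$, so the closed subset $\{h=h'\}$ of $B_p$
is nonempty. It is also open, because $F$ is locally injective. Hence it
is all of $B_p$.
\end{proof}

We call $h$ a \emph{branch}, and $h(B_p)$ a \emph{pre-disk}, of time $n$
over $p$.

\section{An unstable disk contained in $\Lambda$}\label{s.disk}

The following statement includes \cite[Theorem~4.1]{AP1}, since a
$d$-dimensional disk tangent to a cone field $\cc_a$ is transverse to
$E^{cs}$.

\begin{theorem}\label{t.main}
Suppose that $\Lambda$ has a dominated splitting. Let $\Delta$ be a
$C^1$ embedded disk of dimension $\dim E^{cu}$, and let
$H\subset\Delta\cap\Lambda$ have $\leb_\Delta(H)>0$. If every $x\in H$
satisfies \eqref{NUE} and $T_x\Delta\cap E^{cs}_x=\{0\}$, then there is
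a local unstable disk contained in $\bigcap_{k\ge0}f^k(\Lambda)$.
\end{theorem}

Theorem~\ref{t.B} is the case $\Delta=\gamma$. To deduce
Theorem~\ref{t.A}, let $H_0$ be the Borel set of points of $\Lambda$
satisfying \eqref{NUE}, and pick $q\in\Lambda$ all of whose
neighborhoods meet $H_0$ in positive volume. In a chart at $q$, slice a
small box into disks parallel to $E^{cu}_q$. By continuity they are
transverse to $E^{cs}$ at points of $\Lambda$, and by Fubini's theorem
one of them meets $H_0$ in a set of positive measure.

We turn to the proof of Theorem~\ref{t.main}, writing $m=\leb_\Delta$.
Pick $q\in H\setminus\partial\Delta$ all of whose neighborhoods meet $H$
in positive measure, and $a>0$ with $T_q\Delta\subset\cc_{a/2}(q)$.
Replacing $\Delta$ by a small compact disk around $q$, we have
$T_y\Delta\subset\cc_a(y)$ for all $y\in\Delta$. Choose $\sigma<1$ so
that Lemma~\ref{l.times} applies to a positive measure set of points of
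$H$ in the interior of this disk. We are now in the setting of
Section~\ref{s.times}.

Finitely many sets $N_p$ cover $\Lambda$. So we can fix $p$ such that a
positive measure set of interior points $x$ of $\Delta$ have infinitely
many hyperbolic times $n$ with $x_n\in N_p$. Write $B=B_p$, let
$\Omega_n$ be the union of all pre-disks of time $n$ over $p$, and
define
\[
\varphi_n(y)=\dist\big(f^n(y),f^n(\Lambda)\big),\qquad y\in\Delta .
\]

\begin{lemma}\label{l.series}
We have
\[
\sum_{n\ge1}m(\Omega_n)=\infty
\qquad\text{and}\qquad
\sum_{n\ge1}\int_{\Omega_n}\varphi_n\,dm<\infty .
\]
\end{lemma}

\begin{proof}
By the choice of $p$ and Lemma~\ref{l.branch}, a positive measure set of
points belong to infinitely many $\Omega_n$. The first series therefore
diverges, by the Borel--Cantelli lemma.

If $y\in\Omega_n$, then $y\in W_n(x)$ for some $x\in\Delta\cap\Lambda$,
and so
\[
\sum_{j=1}^n\varphi_j(y)\le\sum_{j=1}^n\dist(x_j,y_j)
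\le\sum_{j=1}^n\delta\sigma^{n-j}\le\frac{\delta}{1-\sigma}.
\]
As this holds for every $n$ with $y\in\Omega_n$, we get
$\sum_{j\ge1}\mathbf 1_{\Omega_j}\varphi_j\le\delta/(1-\sigma)$
everywhere on~$\Delta$. Integrating over $\Delta$ bounds the second
series.
\end{proof}

\begin{corollary}\label{c.mean}
There are branches $h_i\colon B\to\Delta$, of times $n_i\to\infty$, such
that $\int_B\varphi_{n_i}(h_i(u))\,du\to0$.
\end{corollary}

\begin{proof}
Let $\varepsilon>0$. By Lemma~\ref{l.series}, there are arbitrarily
large $n$ with $\int_{\Omega_n}\varphi_n\,dm<\varepsilon\,m(\Omega_n)$.
By Lemma~\ref{l.branch}(3), the distinct pre-disks of time $n$ form a
partition of $\Omega_n$ into open sets, necessarily countable. So one of
them, $V=h(B)$, satisfies $\int_V\varphi_n\,dm<\varepsilon\,m(V)$.
Changing variables and using Lemma~\ref{l.branch}(2), we obtain
$\int_B\varphi_n(h(u))\,du\le\varepsilon\,C_2\vol(B)$.
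\end{proof}

The maps $g_i=f^{n_i}\circ h_i$ are $K^3$-Lipschitz by
Lemma~\ref{l.branch}(1), and take values within $2\delta$ of $p$. By the
Arzel\`a--Ascoli theorem we may assume that they converge uniformly to a
map $g\colon B\to M$, which satisfies $\pi_p\circ g=\id$. The next
proposition finishes the proof of Theorem~\ref{t.main}.

\begin{proposition}
The set $g(B)$ is a local unstable disk, and it lies in $f^k(\Lambda)$
for every $k\ge0$.
\end{proposition}

\begin{proof}
Fix $k\ge0$. For $n_i\ge k$ we have $f^{n_i}(\Lambda)\subset
f^k(\Lambda)$, and so
$\dist(g_i(u),f^k(\Lambda))\le\varphi_{n_i}(h_i(u))$. By
Corollary~\ref{c.mean}, the continuous function
$u\mapsto\dist(g(u),f^k(\Lambda))$ has zero integral over $B$. Hence
$g(B)\subset f^k(\Lambda)$. Next, Lemma~\ref{l.branch}(1) with $j=n_i-k$
gives in the limit
\[
\dist\big(f^{-k}(g(u)),f^{-k}(g(u'))\big)\le K^3\sigma^k\|u-u'\|
\quad\text{for all }u,u'\in B,
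\]
which is the required backward contraction.

It remains to see that $g$ is $C^1$ and tangent to $E^{cu}$; it is then
an embedding, because $\pi_p\circ g=\id$. We work in the chart
$\exp_p^{-1}$. Let $u\in B$ and $z=g(u)$. By Lemma~\ref{l.step}(2),
$D\pi_p(z)$ maps $E^{cu}_z$ isomorphically onto $E^{cu}_p$. The inverse
$Q(u)\colon E^{cu}_p\to E^{cu}_z$ depends continuously on $u$.

Let $Q'$ be any accumulation point of the bounded sequence $Dg_i(u)$.
Then $D\pi_p(z)Q'=I$. By Lemma~\ref{l.product}(1), the map
$Df^{-k}(g_i(u))Dg_i(u)$ takes values in the cone field $\cc_a$ when
$n_i\ge k$, and therefore so does $Df^{-k}(z)Q'$. Since
$f^{-k}(z)\in\Lambda$, it follows from \eqref{e.cone} that $Q'$ takes
values in $\cc_{\lambda^ka}(z)$. This holds for all $k$, so $Q'$ takes
values in $E^{cu}_z$, and $Q'=Q(u)$.

Thus $Dg_i\to Q$ pointwise and boundedly on $B$. Dominated convergence
yields
\[
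g(u')-g(u)=\int_0^1Q\big(u+t(u'-u)\big)(u'-u)\,dt
\quad\text{for all }u,u'\in B .
\]
Hence $g$ is $C^1$ with $Dg=Q$, and the tangent space of $g(B)$ at each
of its points is $E^{cu}$.
\end{proof}

\end{document}
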